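\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tG}{\widetilde G}
\newcommand{\hA}{\widehat A}
\newcommand{\sD}{\mathsf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\title{$G$-invariant Moduli Spaces of Sheaves on Abelian Surfaces and Eta Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

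\begin{document}

\begin{abstract}
Let a finite group $G$ act symplectically on an Abelian surface $A$. Pietromonaco showed that the Euler characteristics of the $G$-invariant Hilbert schemes of $A$ are the coefficients of an eta product. We extend this to all moduli spaces $M$ of sheaves or Bridgeland stable objects on $A$, of any rank, for invariant stability conditions without strictly semistable objects. Either $M^G$ is empty, or the deformation types and the number of its components depend only on $\dim M$ and the action, and $e(M^G)$ is a coefficient of an explicit eta product. We give a criterion deciding between these alternatives. For one-dimensional sheaves this answers a question of Pietromonaco, for every group in Fujiki's classification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Hilbert Schemes to Arbitrary Mukai Vectors}

Let $A$ be a complex Abelian surface with dual $\hA$. By a theorem of Yoshioka \cite{Yos01}, a moduli space of stable sheaves on $A$ with primitive Mukai vector of square $2d>0$ and generic polarization is deformation equivalent to $\hA\times\Hilb^d(A)$. Its Euler characteristic therefore vanishes.

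Non-trivial numbers appear when a finite group $G$ of automorphisms acts on $A$ \emph{symplectically}, that is, fixing the holomorphic two-form. Pietromonaco \cite[Thm.~1.1]{Pie}, following the work of Bryan and Gyenge on $K3$ surfaces \cite{BG}, considered
\[
Z_{A,G}(q)=\sum_{d\ge0}e\big(\Hilb^d(A)^G\big)q^d .
\]
He proved that $Z_{A,G}^{-1}$ is an explicit eta product, and a holomorphic modular form of weight $\frac12e(A/G)$ for $\Gamma_0(|G|)$. For $G=\{\pm1\}$ he transferred the result to one-dimensional sheaves by making Yoshioka's deformation equivariant. He asked what happens for the other groups, where that argument is not available \cite[Rem.~1.14]{Pie}. We determine the fixed locus for all groups and all ranks.

Let $T\subset G$ be the subgroup of translations and $G_0=G/T$ the linear part. We assume throughout that $G_0\ne1$. (Otherwise $A\times\hA$ acts without fixed points on the loci considered below, and their Euler characteristics vanish.) Write $\Lambda=H^{\rm ev}(A,\Z)$. A Mukai vector $v=(r,\ell,s)\in\Lambda$ has square $v^2=\ell^2-2rs$. By an \emph{invariant stability condition} we mean one of Bridgeland's conditions $\sigma=\sigma_{\omega,\beta}$ \cite{Bri} with $\omega$ and $\beta$ invariant under $G$.

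\begin{defn}
Let $v\in\Lambda^G$ be non-zero.
\begin{enumerate}
\item For $v$ algebraic and $\sigma$ invariant, the pair $(v,\sigma)$ is \emph{regular} if every $\sigma$-semistable object of class $v$ is stable.
\item The vector $v$ is \emph{liftable} if it is the Chern character of a difference of two topological vector bundles carrying projective $G$-actions with the same multiplier.
\end{enumerate}
\end{defn}

For a regular pair, $M_\sigma(v)$ is smooth and projective of dimension $v^2+2$, and $G$ acts on it. This includes every Gieseker moduli space for an invariant polarization that has no strictly semistable sheaves.

Let $Z^{\rm lin}$ be the partition function of the \emph{linear} action of $G_0$ on the Abelian surface $A/T$, and put
\[
Z(q)=Z^{\rm lin}(q^{|T|}),\qquad B(q)=Z(q)\prod_{k\ge1}(1-q^{k|G|})^{24},\qquad \kappa=|\hA^G| .
\]
Table \ref{tab} lists the possibilities. We write $[q^j]F$ for a coefficient of $F$, and we regard a point as a manifold of $K3^{[0]}$-type.

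\begin{thm}\label{main}
Let $(v,\sigma)$ be regular with $v^2=2d\ge0$, and let $M=M_\sigma(v)$. If $v$ is not liftable, then $M^G$ is empty. If $v$ is liftable, then $M^G$ is the disjoint union, over $n\ge0$, of exactly
\[
\kappa\cdot[q^{\,d-n|G|}]\,B(q)
\]
manifolds of $K3^{[n]}$-type, and
\[
e(M^G)=\kappa\cdot[q^d]\,Z(q).
\]
\end{thm}

Thus a single holomorphic modular form $Z^{-1}$, of weight $\frac12e(A/G)$ for $\Gamma_0(|G|)$, governs all of these moduli spaces. The case $v=(1,0,-d)$, where $M=\hA\times\Hilb^d(A)$, is the formula of \cite{Pie}, which we use as an input.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
No. & $G_0$ & $(Z^{\rm lin})^{-1}$ & $\kappa$\\ \hline\hline
2 & $\Z_2$ & $\eta_1^{16}/\eta_2^{8}$ & 16\\
3 & $\Z_3$ & $\eta_1^{9}/\eta_3^{3}$ & 9\\
4 & $\Z_4$ & $\eta_1^{4}\eta_2^{6}/\eta_4^{4}$ & 4\\
5 & $\Z_6$ & $\eta_1\eta_2^{4}\eta_3^{5}/\eta_6^{4}$ & 1\\
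6 & $\mathcal Q$ & $\eta_1^{2}\eta_4^{8}/(\eta_2\eta_8^{4})$ & 2\\
7 & $\mathcal Q$ & $\eta_1^{4}\eta_4^{15}/(\eta_2^{8}\eta_8^{6})$ & 4\\
9 & $\mathcal D$ & $\eta_1\eta_3^{3}\eta_4^{3}\eta_6^{3}/(\eta_2^{2}\eta_{12}^{3})$ & 1\\
10 & $\mathcal T$ & $\eta_1\eta_3\eta_8^{6}\eta_{12}^{5}/(\eta_2^{2}\eta_6^{2}\eta_{24}^{4})$ & 1\\ \hline
\end{tabular}
\medskip
\caption{The linear actions, numbered as in \cite[Table 1]{Pie}, with $\eta_k=\eta(q^k)$. The groups $\mathcal Q,\mathcal D,\mathcal T$ are the quaternion, binary dihedral and binary tetrahedral groups of orders $8,12,24$. Read $Z^{\rm lin}$ from the row of $A/T$, and $\kappa$ from the row of $A$.}
\label{tab}
\end{table}

Both conditions in the theorem can be made explicit. Say that $v\in\Lambda^G$ has \emph{divisibility one} if $\langle v,\Lambda^G\rangle=\Z$.

\begin{prop}\label{regular}
Let $v\in\Lambda^G$ be non-zero and algebraic with $v^2\ge0$. Then $(v,\sigma)$ is regular for some invariant $\sigma$ if and only if $v$ has divisibility one.
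\end{prop}

Two translation-free actions have no fixed point on $A$. They are Nos.~8 and 11 of \cite{Pie}, and their linear parts are Nos.~7 and 10. Let $\phi_\ell\colon A\to\hA$ be the homomorphism defined by $\ell$.

\begin{thm}\label{lift}
Let $v=(r,\ell,s)\in\Lambda^G$ be algebraic of divisibility one, with $v^2=2d$.
\begin{enumerate}
\item Suppose that neither of the linear actions on $A$ and $A/T$ is No.~7 or No.~10. Then $v$ is liftable if and only if $|T|$ divides $d$, $sT=0$ and $\phi_\ell(T)=0$. In particular, $v$ is always liftable for the translation-free actions Nos.~2--6 and 9.
\item For Nos.~7 and 10, $v$ is liftable if and only if $\Pic^\ell(A)^G\neq\emptyset$.
\item For Nos.~8 and 11, $v$ is liftable if and only if $\Pic^\ell(A)^G\neq\emptyset$ and $s\equiv\ell^2/2\pmod2$.
\end{enumerate}
\end{thm}

A criterion valid for every action is given in \eqref{criterion} below.

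\subsection{Refinement to Other Invariants}

Theorem \ref{main} identifies every component up to deformation. It therefore computes any deformation invariant that is additive over components.

\begin{cor}\label{refined}
Let $I$ be such an invariant, for instance the Hodge polynomial or the elliptic genus. For $(v,\sigma)$ regular and $v$ liftable with $v^2=2d\geq0$,
\[
I(M^G)=\kappa\cdot[q^d]\Big(B(q)\sum_{n\ge0}I(K3^{[n]})\,q^{n|G|}\Big).
\]
In particular, the $\chi_y$-genus, normalized on each component as in \cite{Pie}, is
\[
\overline\chi_y(M^G)=\kappa\cdot[q^d]\Big(Z(q)\prod_{k\ge1}\frac{(1-q^{k|G|})^4}{(1+yq^{k|G|})^2(1+y^{-1}q^{k|G|})^2}\Big).
\]
\end{cor}

The second formula follows from the first and the formula of G\"ottsche and Soergel \cite{GS}.

\subsection{Enumerative Geometry of the Orbifolds $[A/G]$}

Let $\ell\neq0$ be an invariant effective class with $\ell^2=2d\ge0$. The space $M=M(0,\ell,1)$ of one-dimensional sheaves is regular for every invariant polarization. Following \cite{Pie}, one regards $e(M^G)$ as the virtual number of invariant curves of class $\ell$ with rational quotient.

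\begin{cor}\label{curves}
Let the action of $G$ be translation-free.
\begin{enumerate}
\item For Nos.~2--6 and 9, $M^G$ is component-wise deformation equivalent to $\kappa$ copies of $\Hilb^d(A)^G$.
\item For Nos.~7 and 10, the same holds if $\Pic^\ell(A)^G\ne\emptyset$. Otherwise $M^G$ is empty.
\item For Nos.~8 and 11, $M^G$ is empty unless $\Pic^\ell(A)^G\ne\emptyset$ and $d$ is odd. In that case $e(M^G)$ is the coefficient of $q^d$ in
\[
\frac{16\,\eta_8^{10}}{\eta_2^2\,\eta_4^{13}}\qquad\text{and}\qquad\frac{\eta_4^5\,\eta_{24}^6}{\eta_2^2\,\eta_8^8\,\eta_{12}^6},
\]
respectively.
\end{enumerate}
\end{cor}

This follows from Theorems \ref{main} and \ref{lift} and Lemma \ref{dissect}. For $G=\Z_2$, part (1) is \cite[Cor.~1.6]{Pie}. For $G=\Z_3$ the counts for $d=0,1,2,3$ are $9,81,486,2268$. In part (3) the Hilbert scheme $\Hilb^d(A)^G$ is empty for odd $d$, so the curve counts are supported in the opposite parity. Section \ref{bolza} shows that the exceptions in (2) and (3) occur. In those examples no equivariant version of Yoshioka's theorem can hold.

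\subsection{Earlier Work and Method}

Beckmann and Oberdieck \cite{BO} related fixed loci to moduli spaces in the equivariant derived category. Section \ref{fixed} follows their strategy. They also computed the Euler characteristic of the fixed locus for cyclic groups acting on $K3$ moduli spaces.

Kamenova, Mongardi and Oblomkov \cite{KMO} counted the components of fixed loci in Hilbert schemes and generalized Kummer varieties, and in equivariant deformations of these. Their sufficient condition for such a deformation to exist requires a hyperbolic plane in $H^2(A,\Z)^G$. This fails whenever $G_0$ is not cyclic. Bryan and Pietromonaco \cite{BP22,BP26} expressed curve counts through theta functions, for involutions and for orbifold $K3$ surfaces of type $A$.

We do not deform the moduli space. We express the number of components as a count of lattice vectors in equivariant topological $K$-theory, and show that this count is independent of $v$. For rank prime to $|G|$, this is done with an Adams operation corrected by Bott's cannibalistic class. The general case reduces to that one by a Fourier--Mukai transform, as in the work of Mukai and Yoshioka. The transform may change the complex structure and the affine action.

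\begin{rmk}
We do not treat non-symplectic actions, moduli spaces with strictly semistable objects, or groups of autoequivalences that do not come from automorphisms of $A$.
\end{rmk}

\section{Symplectic Actions on Abelian Surfaces}

\subsection{Preliminaries}\label{prelim}

We use the following consequences of Fujiki's classification \cite{Fuj}, as summarized in \cite[\S2]{Pie}. A translation-free action with a fixed point is conjugate to its linear part, which appears in Table \ref{tab}. A translation-free action without a fixed point is No.~8 or No.~11. The non-trivial stabilizers have orders $2,4$ in the first case and $3,4,6$ in the second.

Let $o$ be the greatest common divisor of the sizes of the $G$-orbits in $A$. It follows that
\begin{equation}\label{orbit}
o=\begin{cases}|T|&\text{if $G_0$ has a fixed point on $A/T$,}\\ 2|T|&\text{otherwise.}\end{cases}
\end{equation}
By \cite[Prop.~1.3]{Pie}, we have $Z_{A,G}(q)=Z_{A/T,G_0}(q^{|T|})$ for the induced, possibly non-linear, action on $A/T$. Every finite subgroup $\Gamma\subset\SU(2)$ has $H^2(\Gamma,\C^*)=0$. This applies to $G_0$ and to all stabilizers.

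We also use the following facts about $\sigma=\sigma_{\omega,\beta}$, for which see \cite{Bri,MYY,Yos16}. The central charge is $\mathcal Z(w)=\langle e^{\beta+i\omega},w\rangle$. The support property holds, and skyscraper sheaves are stable of phase one. Semistable objects of a non-zero algebraic class $w$ exist if and only if $w^2\ge0$. (For non-generic $\sigma$ or non-primitive $w$, pass to limits and direct sums.) Gieseker moduli spaces arise by taking $\omega$ and $\beta$ to be suitable multiples of the polarization, with $\omega$ large.

\subsection{The Invariant Lattice}

Put $L=H^2(A,\Z)^G$, so that $\Lambda^G=\Z\oplus L\oplus\Z$. The lattice $L^\perp\subset H^2(A,\Z)$ is orthogonal to $H^{2,0}$ and to an invariant ample class. Hence it is algebraic and negative definite, of rank at most three.

\begin{lemma}\label{lattice}
The lattice $L$ contains a class of square $\pm2$. Every element of $L^\perp\otimes\R$ is congruent modulo $L^\perp$ to an element $u$ with $u^2\ge-3/2$.
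\end{lemma}

\begin{proof}
As a $G_0$-module, $H_1(A,\Z)$ is a quaternion order $O$ on which $G_0$ acts by left multiplication. The order is the Lipschitz order, the Hurwitz order, or $\Z[\zeta]+\Z[\zeta]j$ with $\zeta$ a primitive cube root of unity. For non-cyclic groups this is \cite[Thm.~3.11]{Fuj}. For cyclic groups it holds because $\Z$, $\Z[i]$ and $\Z[\zeta]$ are principal ideal domains.

For an imaginary quaternion $u$, consider the alternating forms
\[
\omega_u(x,y)=\trd(xu\bar y),\qquad \omega'_u(x,y)=\trd(ux\bar y).
\]
Together they span $H^2(A,\R)$. The forms $\omega_u$ are invariant, and $G_0$ acts on the $\omega'_u$ by conjugating $u$. If $u$ generates the dual lattice of $O$ as a left and a right ideal, then both forms are integral and unimodular, so they have square $\pm2$. For the three orders, such elements are
\[
\tfrac i2,\ \tfrac j2,\ \tfrac k2;\qquad \tfrac{i+j}2,\ \tfrac{j+k}2,\ \tfrac{k+i}2;\qquad \tfrac1{\sqrt{-3}},\ \tfrac1{\sqrt{-3}}j,\ \tfrac{\zeta}{\sqrt{-3}}j .
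\]
This proves the first claim.

It also shows that $L^\perp\otimes\R$ has a basis of $(-2)$-classes. Take all three forms $\omega'_u$ if $G_0$ is not cyclic, and none if $G_0=\Z_2$. For $\Z_4$ take the last two of the first list, and for $\Z_3$ and $\Z_6$ the last two of the third list. Rounding successively along the Gram--Schmidt vectors of this basis gives $-u^2\le3\cdot\frac24$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Suppose that an integer $k\ge2$ divides $\langle v,\Lambda^G\rangle$. Since $\Lambda$ is unimodular, it projects onto the dual of $\Lambda^G$. So there is a class $w=v/k+u\in\Lambda$ with $u\in L^\perp\otimes\Q$, and by Lemma \ref{lattice} we may assume $u^2\ge-3/2$. The classes $w$ and $v-w$ are algebraic. Their squares are even and greater than $-2$, hence non-negative. For invariant $\sigma$ we have $\mathcal Z(u)=0$, so $w$ and $v-w$ have the same phase as $v$. A direct sum of semistable objects in these classes is strictly semistable of class $v$.

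Conversely, let $v$ have divisibility one. Let $w$ be the class of a stable factor of a strictly semistable object of class $v$, and let $\bar w$ be its average under $G$. Then $\mathcal Z(\bar w)=\lambda\mathcal Z(v)$ with $0<\lambda<1$. As $\langle\bar w,\Lambda^G\rangle\subset\Z$, we cannot have $\bar w=\lambda v$. So $\bar w$ and $v$ are linearly independent. Their phases then agree only on a proper analytic subset of the invariant parameters $(\omega,\beta)$. Any $\sigma$ outside these countably many subsets is regular.
\end{proof}

\begin{lemma}\label{choosem}
Let $v=(r,\ell,s)\in\Lambda^G$ have divisibility one. There is a class $m\in L$ with $m^2>0$ such that $P(m)=r+\ell m+sm^2/2$ is prime to $|G|$.
\end{lemma}

\begin{proof}
Suppose that a prime $p$ divides $P(m)$ for all $m\in L$. Then $p$ divides $r$, and it divides $s\,(m\cdot m')$ for all $m,m'\in L$. If $p\mid s$, then $p\mid\ell m$ for all $m$, contrary to divisibility one. So $p$ divides all products $m\cdot m'$, and in particular all $\ell m$. Hence $p$ divides $m^2/2$ for all $m$, contrary to Lemma \ref{lattice}.

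The residue of $P(m)$ modulo $p$ depends only on $m$ modulo $pL$. By the Chinese remainder theorem, we can make $P(m)$ prime to $|G|$. Adding to $m$ a large multiple of $|G|h$, with $h$ invariant and ample, gives $m^2>0$.
\end{proof}

\section{Fixed Loci and Equivariant $K$-theory}\label{fixed}

\subsection{The Lattices $K_\alpha$}

Fix a Schur cover $\tG\to G$ with central kernel $C$. The exponent of $C$ divides $|G|$, and $G$ and $\tG$ have the same character group $G^\vee$. For $\alpha\in C^\vee$, let $K_\alpha$ be the summand of the topological $K$-group $K^0_{\tG}(A)$ on which $C$ acts through $\alpha$. For trivial $\alpha$ this is $K_G=K^0_G(A)$. Let $v\colon K_\alpha\to\Lambda^G$ be the Chern character. A vector is liftable exactly when it lies in $v(K_\alpha)$ for some $\alpha$.

Let $x_i$ be representatives of the non-free orbits, with stabilizers $G_i\subset\SU(2)$. There is at least one, since $G_0\ne1$. For a finite subgroup $\Gamma\subset\SU(2)$ with natural representation $V$, put $\Delta=2-V\in R(\Gamma)$ and
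\[
Q(\chi)=\frac1{|\Gamma|}\sum_{g\ne1}\frac{|\chi(g)|^2}{\Delta(g)} .
\]
This also makes sense for projective characters. It is positive definite on $R(\Gamma)/\Z\,\reg$, where $\reg$ is the regular representation.

For $a,b\in K_\alpha$, let $-\langle a,b\rangle$ be the multiplicity of the trivial representation in the Dolbeault index of $a^\vee\otimes b$. The Lefschetz formula \cite{AS} gives
\begin{equation}\label{lefschetz}
a^2=\frac{v(a)^2}{|G|}-\sum_iQ(a_{x_i}),
\end{equation}
where $a_{x_i}$ is the restriction of $a$ to $x_i$. By the localization theorem, $a$ is determined up to torsion by $v(a)$ and the traces of the non-trivial elements on the $a_{x_i}$. For $v\in\Lambda^G$ and $n\in\Z$, the number
\[
N_n(v)=\frac1{|G^\vee|}\,\#\big\{(\alpha,a):\ a\in K_\alpha,\ v(a)=v,\ a^2=2n-2\big\}
\]
is therefore finite. The purpose of this section is to prove the following.

\begin{prop}\label{components}
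Let $(v,\sigma)$ be regular with $v$ primitive. Then $M_\sigma(v)^G$ is the disjoint union, over $n\ge0$, of $N_n(v)$ manifolds of $K3^{[n]}$-type.
\end{prop}

\subsection{The Equivariant Categories}

Let $\sD_\alpha$ be the bounded derived category of $\tG$-equivariant coherent sheaves on which $C$ acts through $\alpha$. Let $Y\to X=A/G$ be the minimal resolution, which is a $K3$ surface.

\begin{lemma}\label{mckay}
There are a class $\gamma\in\operatorname{Br}(Y)$ and an equivalence $D^b(Y,\gamma)\cong\sD_\alpha$. The numerical Grothendieck group of $\sD_\alpha$ is $\{a\in K_\alpha: v(a)\text{ is algebraic}\}$.
\end{lemma}

\begin{proof}
The category $\sD_\alpha$ consists of complexes twisted by a $\Gm$-gerbe on $[A/G]$. Let $\pi\colon[A/G]\to X$ be the natural map. The sheaf $R^1\pi_*\Gm$ has finite support. The sheaf $R^2\pi_*\Gm$ vanishes, since its stalks are the groups $H^2(G_i,\C^*)$. By the Leray spectral sequence, the gerbe is pulled back from a gerbe on $X$. Let $\gamma$ be the pullback of the latter to $Y$.

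The kernel of the McKay equivalence \cite{BKR} lives on $Y\times_X[A/G]$, where the two gerbes agree. It therefore defines a functor $D^b(Y,\gamma)\to\sD_\alpha$. This is an equivalence, because that can be checked \'etale locally on $X$, where the gerbe is trivial.

The local trivializations label the simple sheaves supported on the orbit of $x_i$ as $S_{i,\mu}$, with $\mu$ an irreducible representation of $G_i$. They identify the image $F_y$ of a point $y\in Y$ with the structure sheaf of a $G$-cluster. All $F_y$ have the same class $f$, and $v(f)=(0,0,|G|)$.

Topological $K$-theory is a functor of dg categories \cite{Bla}. It gives equivariant $K$-theory for quotient stacks \cite{HLP} and twisted $K$-theory for twisted varieties \cite{Mou}. Hence $K_\alpha$ is isomorphic to the Mukai lattice of $(Y,\gamma)$, compatibly with classes of objects. On a twisted $K3$ surface, the classes of objects form the lattice of integral $(1,1)$-classes \cite{HS}. This sublattice is primitive, and it is the numerical Grothendieck group.

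It remains to show that a class $a$ with $v(a)$ algebraic has a non-zero multiple represented by an object. Inducing objects from $D^b(A)$ realizes a multiple of $v(a)$, so we may assume $v(a)=0$. The traces of $S_{i,\mu}$ at $x_i$ are $\mu(g)\Delta(g)$, and these span the class functions on $G_i\setminus\{1\}$. By localization, $a$ is a rational combination of the $S_{i,\mu}$.
\end{proof}

An invariant $\sigma$ induces a stability condition $\sigma_\alpha$ on $\sD_\alpha$ with central charge $\mathcal Z\circ v$; see \cite{MMS} and \cite[\S2.2]{BO}. An object is semistable exactly when the underlying complex is semistable. It is stable if the underlying complex is stable.

\begin{lemma}\label{distinguished}
The stability condition $\sigma_\alpha$ lies in the distinguished component $\operatorname{Stab}^\dagger(Y,\gamma)$.
\end{lemma}

\begin{proof}
We first check the support property on the full numerical Grothendieck group, using the norm $\|a\|^2=\|v(a)\|^2+\sum_iQ(a_{x_i})$. A stable object has $a^2\ge-2$ by Serre duality. So \eqref{lefschetz} gives $\sum_iQ(a_{x_i})\le v(a)^2/|G|+2$. As $v(a)$ is a non-zero lattice vector, $\|a\|\le c\|v(a)\|$ for a constant $c$. The support property of $\sigma$ now bounds $\|a\|$ by a multiple of $|\mathcal Z(v(a))|$. The bound passes to semistable objects by summing over stable factors.

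By \eqref{lefschetz}, the real and imaginary parts of $\mathcal Z\circ v$ span a positive definite plane, as those of $\mathcal Z$ do. It therefore suffices to deform $\sigma_\alpha$ slightly so that all $F_y$ become stable of the same phase. Such stability conditions are geometric, and lie in the distinguished component (\cite[\S\S10--11]{Bri}, and \cite[\S2]{BM} in the twisted case).

Each $F_y$ is semistable of phase one. Its subobjects of phase one are its equivariant subsheaves, because skyscraper sheaves are $\sigma$-stable. If $y$ lies over a smooth point of $X$, there are no proper non-zero ones. If $y$ lies over the image of $x_i$, a proper subsheaf is contained in the maximal ideal of the cluster. Its factors are then of the form $S_{i,\mu}$ with $\mu\ne1$.

The classes $f$ and $S_{i,\mu}$ with $\mu\neq1$ are linearly independent. Choose a real linear form $\theta$ with $\theta(f)=0$ and $\theta(S_{i,\mu})>0$ for $\mu\ne1$. Deform the central charge to $\mathcal Z\circ v+i\epsilon\theta$ with $\epsilon>0$. Then $F_y$ keeps phase one, and its proper subsheaves acquire smaller phase. Since the walls for $f$ are locally finite, all $F_y$ are stable for small $\epsilon$.
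\end{proof}

\subsection{Proof of Proposition \ref{components}}

We use two known results.

First, on a twisted $K3$ surface, take a stability condition in the distinguished component and a primitive class $a$ without strictly semistable objects. The moduli space $M(a)$ is non-empty if and only if $a^2\ge-2$. It is then a projective manifold of $K3^{[n]}$-type with $2n=a^2+2$ \cite[\S\S2--3]{BM}.

Second, by \cite[Thm.~1.2]{BO} applied to the Schur cover, the forgetful map
\[
\coprod_\alpha\ \coprod_{v(a)=v}M_{\sigma_\alpha}(a)\longrightarrow M_\sigma(v)^G
\]
is a $G^\vee$-torsor over the whole fixed locus. Here $a$ runs over the numerical Grothendieck group of $\sD_\alpha$.

By Lemma \ref{mckay}, every $a\in K_\alpha$ with $v(a)=v$ occurs in this union. Such a class is primitive because $v$ is, and it has no strictly semistable objects because $(v,\sigma)$ is regular. By Lemma \ref{distinguished}, the source therefore has $|G^\vee|N_n(v)$ components of dimension $2n$, all of $K3^{[n]}$-type.

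Let $H\subset G^\vee$ be the stabilizer of one such component $M(a)$. It acts freely, and $F=M(a)/H$ is a component of $M_\sigma(v)^G$. As $G$ preserves the symplectic form of $M_\sigma(v)$, the manifold $F$ is holomorphic symplectic. Hence $H^{2j}(F,\cO)\ne0$ for $0\le j\le n$. Since $H^*(F,\cO)$ injects into $H^*(M(a),\cO)$, both manifolds have $\chi(\cO)=n+1$. This invariant is multiplicative in \'etale covers, so $H=1$. The proposition follows. \qed

\section{Computation of the Numbers $N_n(v)$}

\subsection{The Local Computation}

Let $\Gamma\subset\SU(2)$ be finite. Write $R(r,\lambda)\subset R(\Gamma)$ for the set of virtual representations of rank $r$ and determinant $\lambda$. The Gysin sequence gives $R(\Gamma)/(\Delta)=K^0(S^3/\Gamma)$. On a complex of dimension three, $K$-classes are determined by rank and determinant. Hence each $R(r,\lambda)$ is a coset of the ideal $J=(\Delta)$.

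\begin{lemma}\label{adams}
Let $r$ be prime to $|\Gamma|$ and let $\lambda\in\Gamma^\vee$. There is a bijection $R(1,1)\to R(r,\lambda)$ that preserves $Q$.
\end{lemma}

\begin{proof}
Choose an odd $k>0$ with $k\equiv r$, and $k'>0$ with $kk'\equiv1$, modulo $|\Gamma|$. Let $u$ be the virtual character of rank $k$ whose value on an element $g$ with eigenvalues $\epsilon^{\pm1}$ is
\[
u(g)=\sum_{|j|\le(k-1)/2}\epsilon^j .
\]
It is real valued, and $u(g)^2\Delta(g)=\Delta(g^k)$.

Define $\Phi(\chi)=\Psi^{k'}(u\chi)$, where $\Psi^{k'}$ is the Adams operation. Then $\Phi(\chi)(g^k)=u(g)\chi(g)$. Since $g\mapsto g^k$ permutes $\Gamma\setminus\{1\}$,
\[
Q(\Phi(\chi))=\frac1{|\Gamma|}\sum_{g\ne1}\frac{|u(g)\chi(g)|^2}{\Delta(g^k)}=Q(\chi).
\]
We have $\Phi(\reg)=k\,\reg$. Also $\Phi(J)\subset J$, since $\Psi^{k'}\Delta$ is divisible by $\Delta$. So $\Phi$ maps the image $\bar J$ of $J$ in $R(\Gamma)/\Z\,\reg$ isometrically into itself. An isometric self-embedding of a positive definite lattice is surjective, so $\Phi(\bar J)=\bar J$.

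The class $\Phi(1)$ has rank $k$. Subtracting a multiple of $\reg$ gives a class $\chi_0$ of rank $r$. Each coset of $J$ injects into $R(\Gamma)/\Z\,\reg$, because its elements have equal rank. Thus $\Phi$ induces a $Q$-preserving bijection from $1+J=R(1,1)$ to $\chi_0+J=R(r,\det\chi_0)$.

Finally, tensoring with a character $\nu\in\Gamma^\vee$ preserves $Q$ and multiplies the determinant by $\nu^r$. Every character is an $r$-th power.
\end{proof}

\subsection{Rank Prime to $|G|$}

For $\mu\in R(G_i)$, let $S_{i,\mu}\in K_G$ be the class supported on the orbit of $x_i$ with fibre $\mu$.

\begin{lemma}\label{KG}
The classes in $K_G$ of rank $r$ and determinant $\cL$ are exactly the classes
\[
\cL+(r-1)+\sum_iS_{i,\mu_i},\qquad\mu_i\in R(G_i).
\]
Restriction to the points $x_i$ maps this set onto $\prod_iR(r,\cL_{x_i})$, and the fibres are the cosets of $\Z f$. The lattice $K_G$ is even.
\end{lemma}

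\begin{proof}
Let $U\subset A$ be the complement of small invariant balls around the non-free orbits. The space $U/G$ has the homotopy type of a complex of dimension three. So the difference between a class $a$ and $\det a+(\operatorname{rk}a-1)$ vanishes on $U$, and comes from $K^0_G(A,U)$. By the Thom isomorphism, this group is $\bigoplus_iR(G_i)$, and it maps to the classes $S_{i,\mu}$. These have rank zero. They have trivial determinant because $H^2_G(A,U;\Z)=0$. This proves the first claim.

The restriction of $S_{i,\mu}$ to $x_i$ is $\Delta\mu$, which gives surjectivity. It vanishes exactly when $\mu$ is a multiple of $\reg$, and $S_{i,\reg}=f$. This gives the fibres. Finally, $K_G$ is generated by line bundles and the $S_{i,\mu}$ with $\mu$ irreducible, and all of these have square $-2$.
\end{proof}

Since $v(S_{i,\mu})=(0,0,[G:G_i]\dim\mu)$, we obtain
\begin{equation}\label{image}
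v(K_G)=\big\{(r,\ell,s):\ \ell=c_1(\cL)\text{ with $\cL$ $G$-equivariant},\ \ s\equiv\ell^2/2\bmod o\big\}.
\end{equation}

For any $\ell\in L$, let $\Pic^\ell(A)$ be the $\hA$-torsor of unitary line bundles with connection whose curvature is translation invariant and represents $\ell$. For algebraic $\ell$ this is the usual component of the Picard scheme.

The class $\ell$ comes from a $\tG$-equivariant topological line bundle if and only if $\Pic^\ell(A)^G\ne\emptyset$. Indeed, a fixed point carries a projective $G$-action, which lifts to $\tG$. Conversely, on an equivariant line bundle we can average a connection, and then correct its curvature by an invariant one-form.

\begin{prop}\label{coprime}
Let $v=(r,\ell,s)\in\Lambda^G$ with $r$ prime to $|G|$ and $v^2=2d$. Then $v$ is liftable if and only if $\Pic^\ell(A)^G\neq\emptyset$ and $o\mid d$. In that case, for all $n\geq0$,
\[
N_n(v)=\kappa\cdot[q^{\,d-n|G|}]\Big(Z_{A,G}(q)\prod_{k\ge1}(1-q^{k|G|})^{24}\Big).
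\]
\end{prop}

\begin{proof}
The determinant of a lift of $v$ is a $\tG$-equivariant line bundle of class $\ell$. So we may assume that $\Pic^\ell(A)^G\ne\emptyset$. These line bundles then form a torsor under those of class zero. We count the lifts of $v$ with a fixed determinant $\cL$.

The group $C$ acts on $\cL$ through $\alpha^r$ for a unique $\alpha$, so all these lifts lie in $K_\alpha$. Choose $r'$ with $rr'\equiv1\pmod{|G|}$. Tensoring with $\cL^{-r'}$ preserves squares. It identifies our lifts with the classes in $K_G$ of determinant $\cL'=\cL^{1-rr'}$ and Chern character $ve^{-r'\ell}=(r,\ell',s')$. In particular their squares are even.

We claim that restriction to the $x_i$ is a bijection from those of square $2n-2$ to the tuples
\begin{equation}\label{tuples}
(\chi_i)\in\prod_iR(r,\cL'_{x_i})\quad\text{with}\quad\sum_iQ(\chi_i)=2+\frac{2(d-n|G|)}{|G|}.
\end{equation}
The map is well defined by \eqref{lefschetz}. It is injective by Lemma \ref{KG}, since adding $f$ changes the Chern character.

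Given a tuple as in \eqref{tuples}, Lemma \ref{KG} provides a class $a_0$ of rank $r$ and determinant $\cL'$ restricting to it. Write $v(a_0)=(r,\ell',s_0)$. By \eqref{lefschetz},
\[
a_0^2-(2n-2)=\frac{2r(s'-s_0)}{|G|}.
\]
The left side is even and $r$ is prime to $|G|$, so $|G|$ divides $s'-s_0$. Adding a multiple of $f$ to $a_0$ gives the required class. This proves the claim.

By Lemma \ref{adams}, the number of tuples \eqref{tuples} depends only on $d-n|G|$, and not on $r$ or $\cL$. Summing over $\cL$, we find a function $b\colon\Z\to\Q$, independent of $v$, such that
\begin{equation}\label{b}
N_n(v)=b(d-n|G|)=N_n(1,0,-d)\qquad\text{for all }n\in\Z .
\end{equation}
In particular, $v$ is liftable if and only if $(1,0,-d)$ is. A lift of $(1,0,-d)$, tensored with the inverse of its determinant, lies in $K_G$. By \eqref{image}, such a lift exists exactly when $o\mid d$.

To find $b$, apply Proposition \ref{components} to $(1,0,-d)$ near the large volume limit. For $d<0$ the moduli space is empty, so $b(d)=0$. For $d\ge0$ it is $\hA\times\Hilb^d(A)$, with fixed locus $\hA^G\times\Hilb^d(A)^G$. Taking Euler characteristics and using G\"ottsche's formula \cite{Got} gives
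\[
\kappa\,Z_{A,G}(q)=\sum_{j\ge0}b(j)q^j\cdot\prod_{k\ge1}(1-q^{k|G|})^{-24}.
\]
Together with \eqref{b}, this is the stated formula.
\end{proof}

\subsection{Changing the Rank}

We now write $\rho$ for the given action of $G$ on $A$, and indicate the action by a superscript.

\begin{prop}\label{convolution}
Let $m\in L$ with $m^2>0$. There is a symplectic action $\rho'$ of $G$ on $A$ that has the same linear part as $\rho$ and agrees with $\rho$ on $T$, together with bijective isometries $K_\alpha^\rho\to K_\alpha^{\rho'}$ for all $\alpha$. On Chern characters these isometries induce
\[
(r,\ell,s)\longmapsto\big(r+\ell m+sm^2/2,\ \ell+sm,\ s\big).
\]
\end{prop}

\begin{proof}
By \eqref{lefschetz}, the lattices $K_\alpha$ and the maps $v$ depend only on the action on the oriented real torus. We are therefore free to change the complex structure.

The class $m$ is an invariant non-degenerate alternating form on $H_1(A,\R)$ which induces the given orientation. Choose an invariant complex structure for which $m$ is ample. The action is still symplectic. Indeed, $L\otimes\R$ contains a positive definite three-space. This projects isomorphically and equivariantly onto the self-dual forms of the flat K\"ahler metric, so $G$ fixes all self-dual forms.

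By \cite{Muk}, there is a simple vector bundle $W$ on $A$ with $v(W)=(m^2/2,m,1)$ which is, up to shift, the Fourier transform of a line bundle on $\hA$. The Fourier transform turns convolution with $W$ into tensoring with that line bundle. So convolution with $W$ is an autoequivalence. Translating $W$ corresponds to twisting the line bundle by $\Pic^0(\hA)$.

As $m$ is invariant, it follows that for each $g\in G_0$ there is exactly one affine map $\rho_W(g)$ with linear part $g$ that preserves the isomorphism class of $W$. By uniqueness, $\rho_W$ is an action of $G_0$. Since $W$ is simple and $H^2(G_0,\C^*)=0$, we can linearize $W$ for this action.

Define $\rho'$ by
\[
\rho'(g)(x+y)=\rho(g)x+\rho_W(g)y .
\]
This is well defined, because $\rho(g)$ and $\rho_W(g)$ have the same linear part. It is an action with that linear part, and it equals $\rho$ on $T$. In particular it is faithful, and it is symplectic for the original complex structure as well.

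The addition map $A\times A\to A$ is equivariant for $(\rho,\rho_W)$ and $\rho'$. So convolution with $W$ has a $G$-equivariant kernel. As the underlying functor is an equivalence, the adjoint kernel is an equivariant inverse \cite[Lem.~5]{Plo}. The two kernels induce mutually inverse maps between $K_\alpha^\rho$ and $K_\alpha^{\rho'}$. These maps are adjoint for the pairing, so they are isometries. On Chern characters, convolution is the Pontryagin product with $(m^2/2,m,1)$, which is the stated formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

By Proposition \ref{regular}, the vector $v$ has divisibility one, so it is primitive. Proposition \ref{components} reduces the theorem to computing $N_n(v)$. If $v$ is not liftable, all these numbers vanish and $M^G$ is empty.

Choose $m$ as in Lemma \ref{choosem}. Let $\rho'$ and the image $v'=(r',\ell',s)$ of $v$ be given by Proposition \ref{convolution}. Then $r'$ is prime to $|G|$, $v'^2=2d$, and $N_n^\rho(v)=N_n^{\rho'}(v')$. Moreover, $v$ is liftable for $\rho$ exactly when $v'$ is liftable for $\rho'$. By Proposition \ref{coprime},
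\begin{equation}\label{criterion}
v\text{ is liftable}\iff\rho'\text{ has a fixed point on }\Pic^{\ell+sm}(A)\ \text{ and }\ o^{\rho'}\mid d .
\end{equation}

Suppose that $v$ is liftable. The constant $\kappa$ depends only on the linear part, so
\[
N_n(v)=\kappa\cdot[q^{\,d-n|G|}]\Big(Z^{\rho'}_{A/T,G_0}(q^{|T|})\prod_{k\ge1}(1-q^{k|G|})^{24}\Big).
\]
If $\rho'$ has a fixed point on $A/T$, then $Z^{\rho'}_{A/T,G_0}=Z^{\rm lin}$, and the series in brackets is $B(q)$.

Otherwise $\rho'$ induces No.~8 or No.~11 on $A/T$. By Lemma \ref{dissect}, $Z^{\rho'}_{A/T,G_0}$ is then the even part of $Z^{\rm lin}$. By \eqref{orbit} and \eqref{criterion}, $2|T|$ divides $d$. It also divides $|G|$. So only the even part of $Z^{\rm lin}$ contributes to $[q^{\,d-n|G|}]B(q)$.

In both cases $N_n(v)=\kappa\cdot[q^{\,d-n|G|}]B(q)$. Multiplying by $e(K3^{[n]})$ and summing over $n$ gives $e(M^G)=\kappa\cdot[q^d]Z(q)$. \qed

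\subsection{Proof of Theorem \ref{lift}}

If $T=1$, then $\tG=G$. Parts (2) and (3) therefore follow from \eqref{image} and \eqref{orbit}.

For part (1), keep the notation of Section \ref{proofmain}. By assumption $\rho'$ has a fixed point on $A/T$, so $o^{\rho'}=|T|$. The class in Lemma \ref{lattice} is an invariant unimodular form, so $\hA\cong A$ as real tori with linear $G_0$-action. A non-zero class in $H^1(G_0,A)$ would define a translation-free action without fixed points, which the assumption excludes. Thus $H^1(G_0,\hA)=0$.

An element $t\in T$ acts on $\Pic^{\ell'}(A)$ as translation by $\pm\phi_{\ell'}(t)$. Hence $\rho'$ has a fixed point on this torsor if and only if $\phi_{\ell'}(T)=0$. By \eqref{criterion}, $v$ is liftable if and only if $|T|$ divides $d$ and $\phi_{\ell'}(T)=0$.

Assume that $|T|$ divides $d$, and recall that $\phi_{\ell'}=\phi_\ell+s\phi_m$. If $sT=0$ and $\phi_\ell(T)=0$, then $\phi_{\ell'}(T)=0$. Conversely, suppose $\phi_{\ell'}(T)=0$. The Pfaffian $\ell'^2/2=d+r's$ kills $\ker\phi_{\ell'}$, so $r'sT=0$. As $r'$ is prime to $|T|$, we get $sT=0$, and then $\phi_\ell(T)=0$. \qed

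\subsection{The Exceptional Cases Occur}\label{bolza}

Let $\Sigma$ be the genus two curve $y^2=x^5-x$. Its automorphism group is $\operatorname{GL}_2(\mathbb F_3)$. The commutator subgroup $\mathcal T$ and its subgroup $\mathcal Q$ act symplectically on $\Pic^0(\Sigma)$, as Nos.~10 and 7. Let $G$ be either of these groups, and let $v=(0,\Theta,1)$, so that $d=1$.

The group $G$ has no fixed point on $\Pic^1(\Sigma)$. Indeed, the points fixed by the hyperelliptic involution are the theta characteristics. These correspond to the six Weierstrass points and to their ten partitions into two triples. In a suitable numbering, $\mathcal Q$ acts on the Weierstrass points through $\langle(12)(34),(34)(56)\rangle$. This group fixes no point and no such partition.

For $A=\Pic^0(\Sigma)$ we have $\Pic^\Theta(A)\cong\Pic^1(\Sigma)$ equivariantly. So $M(v)^G$ is empty, although $(\hA\times\Hilb^1(A))^G$ is not.

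For $A=\Pic^1(\Sigma)$ the action is No.~8 or No.~11, and the curve $\Sigma\subset A$ is invariant. So $v$ is liftable, and $M(v)^G$ consists of $16$ points for $\mathcal Q$ and of one point for $\mathcal T$. Here $(\hA\times\Hilb^1(A))^G$ is empty.

\appendix
\section{Two Eta Product Identities}

Write $Z_j$ for the partition function of action No.~$j$. By \cite[Table 1]{Pie},
\[
Z_8=\frac{\eta_8^2}{\eta_2^6\,\eta_4},\qquad Z_{11}=\frac{\eta_{24}^2}{\eta_4\,\eta_6^2\,\eta_8^4}.
\]

\begin{lemma}\label{dissect}
The decompositions of $Z_7$ and $Z_{10}$ into even and odd parts are
\[
Z_7=Z_8+\frac{4\,\eta_8^{10}}{\eta_2^2\,\eta_4^{13}},\qquad Z_{10}=Z_{11}+\frac{\eta_4^5\,\eta_{24}^6}{\eta_2^2\,\eta_8^8\,\eta_{12}^6}.
\]
\end{lemma}

\begin{proof}
The Jacobi triple product gives
\[
\varphi(q):=\sum_{x\in\Z}q^{x^2}=\frac{\eta_2^5}{\eta_1^2\eta_4^2},\qquad\psi(q):=\sum_{x\equiv1\ (4)}q^{(x^2-1)/8}=q^{-1/8}\,\frac{\eta_2^2}{\eta_1}.
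\]
Therefore
\[
Z_7=\varphi(q)^2\cdot\frac{\eta_8^6}{\eta_2^2\eta_4^{11}},\qquad Z_{10}=\psi(q)\psi(q^3)\cdot\frac{q^{1/2}\eta_{24}^4}{\eta_8^6\eta_{12}^5}.
\]
In each product the last factor is a power series in $q^2$. The lemma now follows from the classical dissections
\[
\varphi(q)^2=\varphi(q^2)^2+4q\,\psi(q^4)^2,\qquad\psi(q)\psi(q^3)=\varphi(q^6)\psi(q^4)+q\,\varphi(q^2)\psi(q^{12}).
\]
For the first, write $x^2+y^2=\frac12\big((x+y)^2+(x-y)^2\big)$ and split the sum by the parity of $x+y$. For the second, write $x\equiv y\equiv1\pmod4$ as $x=a+3b$ and $y=a-b$. The exponent $(x^2+3y^2-4)/8$ becomes $(a^2+3b^2-1)/2$, subject to $a-b\equiv1\pmod 4$. Splitting by the parity of $b$ gives the two terms.
\end{proof}

\begin{thebibliography}{MMS09}

\bibitem[AS68]{AS} M.~F. Atiyah and G.~B. Segal, The index of elliptic operators II, \emph{Ann. of Math.} 87 (1968).

\bibitem[BM14]{BM} A.~Bayer and E.~Macr\`i, MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations, \emph{Invent. Math.} 198 (2014).

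\bibitem[BO20]{BO} T.~Beckmann and G.~Oberdieck, Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces, arXiv:2006.13899.

\bibitem[Bla16]{Bla} A.~Blanc, Topological K-theory of complex noncommutative spaces, \emph{Compos. Math.} 152 (2016).

\bibitem[Bri08]{Bri} T.~Bridgeland, Stability conditions on K3 surfaces, \emph{Duke Math. J.} 141 (2008).

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, The McKay correspondence as an equivalence of derived categories, \emph{J. Amer. Math. Soc.} 14 (2001).

\bibitem[BG22]{BG} J.~Bryan and \'A.~Gyenge, $G$-fixed Hilbert schemes on K3 surfaces, modular forms, and eta products, \emph{\'Epijournal G\'eom. Alg\'ebrique} 6 (2022).

\bibitem[BP22]{BP22} J.~Bryan and S.~Pietromonaco, Counting invariant curves: a theory of Gopakumar--Vafa invariants for Calabi--Yau threefolds with an involution, arXiv:2203.12077.

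\bibitem[BP26]{BP26} J.~Bryan and S.~Pietromonaco, Gopakumar--Vafa invariants for local Calabi--Yau orbifolds of $A_N$-type, arXiv:2608.22134.

\bibitem[Fuj88]{Fuj} A.~Fujiki, Finite automorphism groups of complex tori of dimension two, \emph{Publ. Res. Inst. Math. Sci.} 24 (1988).

\bibitem[G\"ot90]{Got} L.~G\"ottsche, The Betti numbers of the Hilbert scheme of points on a smooth projective surface, \emph{Math. Ann.} 286 (1990).

\bibitem[GS93]{GS} L.~G\"ottsche and W.~Soergel, Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces, \emph{Math. Ann.} 296 (1993).

\bibitem[HLP20]{HLP} D.~Halpern-Leistner and D.~Pomerleano, Equivariant Hodge theory and noncommutative geometry, \emph{Geom. Topol.} 24 (2020).

\bibitem[HS05]{HS} D.~Huybrechts and P.~Stellari, Equivalences of twisted K3 surfaces, \emph{Math. Ann.} 332 (2005).

\bibitem[KMO23]{KMO} L.~Kamenova, G.~Mongardi and A.~Oblomkov, Fixed loci of symplectic automorphisms of $K3^{[n]}$ type and $n$-Kummer type manifolds, arXiv:2308.14692.

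\bibitem[MMS09]{MMS} E.~Macr\`i, S.~Mehrotra and P.~Stellari, Inducing stability conditions, \emph{J. Algebraic Geom.} 18 (2009).

\bibitem[MYY11]{MYY} H.~Minamide, S.~Yanagida and K.~Yoshioka, Fourier--Mukai transforms and the wall-crossing behavior for Bridgeland's stability conditions, arXiv:1106.5217.

\bibitem[Mou19]{Mou} T.~Moulinos, Derived Azumaya algebras and twisted K-theory, \emph{Adv. Math.} 351 (2019).

\bibitem[Muk81]{Muk} S.~Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, \emph{Nagoya Math. J.} 81 (1981).

\bibitem[Pie20]{Pie} S.~Pietromonaco, $G$-invariant Hilbert schemes on Abelian surfaces and enumerative geometry of the orbifold Kummer surface, arXiv:2011.14020.

\bibitem[Plo07]{Plo} D.~Ploog, Equivariant autoequivalences for finite group actions, \emph{Adv. Math.} 216 (2007).

\bibitem[Yos01]{Yos01} K.~Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, \emph{Math. Ann.} 321 (2001).

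\bibitem[Yos16]{Yos16} K.~Yoshioka, Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface, \emph{Adv. Stud. Pure Math.} 69 (2016).

\end{thebibliography}

\end{document}
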